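# Root selection for conditional scores in logistic regression with covariate measurement error

Claude

*Autonomous unpublished manuscript*

## Abstract

Conditional scores allow a logistic regression to be fitted when covariates are observed with normal error, without modelling the true covariates. The equations can have several roots, and the usual advice since 1987 has been to take the root nearest to the naive estimate. We show that, for the standard conditional score, this rule is consistent with one covariate and can be inconsistent with two. We find exactly which parameter values can be false roots of the limiting equation. For two or more error-prone covariates, we then classify all unbiased estimating functions which are free of false roots under every covariate distribution. Up to linear transformation, only one conditional score has this property.

## 1 Introduction

Biomarkers used to predict a binary clinical outcome are rarely measured exactly, and ignoring the error biases the estimated effects. The conditional score of Stefanski and Carroll (1987) removes the unobserved covariates by conditioning on a sufficient statistic. The resulting estimating function is unbiased whatever their distribution. The method has been extended to survival outcomes (Tsiatis and Davidian, 2001) and to locally efficient estimation (Tsiatis and Ma, 2004).

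Unbiasedness makes the true parameter a root of the limiting equation, but it does not make it the only root. Stefanski and Carroll (1987) observed multiple solutions and suggested using the naive estimate to choose between them; see also Carroll et al. (2006) and Small, Wang and Yang (2000). Hanfelt and Liang (1995, 1997) noted the lack of theory for this advice. They worked with a modified conditional score and built a quasi-likelihood to single out its consistent root. Huang and Wang (2001) proposed weighted corrected scores as an alternative.

To our knowledge, two questions have remained open. Is the nearest root of the standard conditional score consistent for every covariate distribution? And which unbiased estimating functions identify the parameter for every covariate distribution?

We show that the answer to the first question is yes with one covariate and no with two. We answer the second by a classification, valid for two or more error-prone covariates. The functions of Hanfelt and Liang and of Huang and Wang satisfy our criterion, and we claim no novelty for them. The new part is the converse: every unbiased function which is not of this type has false roots.

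## 2 Motivating example

Suppose that a biomarker $X_1$ is measured with error and that a second covariate $Z$, such as disease grade, is recorded exactly. The standard conditional score behaves as though the biomarker had been shifted by a nonlinear function of the linear predictor.

If $X_1$ is the only covariate, this shift preserves the ordering of patients and does no harm. When $Z$ is also in the model, the shift can cancel the part of $X_1$ that is not linearly explained by $Z$. The equation for the biomarker effect is then satisfied at a wrong value. Theorem 3 makes this precise, and the wrong value may even have the wrong sign.

## 3 Logistic regression with error-prone covariates

### 3.1 Set-up and notation

Let $F(u)=1/(1+e^{-u})$. We observe $n$ independent copies of $(Y,W)$. Given the true covariate $X=x\in\mathbb R^p$, the variables $Y\in\{0,1\}$ and $W$ are independent, with

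$$
\mathbb P(Y=1\mid X=x)=F(\alpha_0+\beta_0^Tx),\qquad W\mid X=x\sim N(x,\Sigma).
$$

The matrix $\Sigma$ is known. Unless stated otherwise it may be singular, so that some covariates are exact.

We call the distribution of $X$ *admissible* if its covariance matrix is finite and nonsingular. We write $\mathcal G$ for the admissible distributions with finite support.

The true parameter is $\theta_0=(\alpha_0,\beta_0)$ and a candidate value is $\theta=(\alpha,\beta)$. All vectors are columns. We put

$$
\tilde x=(1,x),\quad \eta=\theta^T\tilde x,\quad \eta_0=\theta_0^T\tilde x,\quad \ell(x)=\eta_0-\eta,\quad v=\beta^T\Sigma\beta .
$$

### 3.2 Unbiased estimating functions

A function $\psi_\theta(Y,W)\in\mathbb R^{p+1}$ is *unbiased* if, when $\theta_0=\theta$, it is integrable with mean zero given $X=x$, for every $x$. Define

$$
h_\theta(x)=\mathbb E\{\psi_\theta(1,W)-\psi_\theta(0,W)\mid X=x\}.
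$$

Unbiasedness says that

$$
\mathbb E\{\psi_\theta(0,W)\mid X=x\}=-F(\eta)h_\theta(x). \tag{1}
$$

Therefore the sample mean $U_n(\theta)$ of $\psi_\theta$ has expectation

$$
U(\theta)=\mathbb E\big[\{F(\eta_0)-F(\eta)\}h_\theta(X)\big]. \tag{2}
$$

A *false root* is a value $\theta\ne\theta_0$ with $U(\theta)=0$. The derivative of (2) with respect to $\theta_0$, at $\theta_0=\theta$, is

$$
J(\theta)=\mathbb E\{F'(\eta)h_\theta(X)\tilde X^T\}.
$$

This is the matrix which is inverted in the sandwich variance.

### 3.3 Conditional scores

Let $\Delta=W+Y\Sigma\beta$ and $\mu=F(\alpha+\beta^T\Delta-v/2)$. The likelihood ratio of $N(x+\Sigma\beta,\Sigma)$ to $N(x,\Sigma)$ at $\Delta$ is $\exp\{\beta^T(\Delta-x)-v/2\}$. Hence $\mathbb P(Y=1\mid\Delta,X)=\mu$ when $\theta_0=\theta$.

The *conditional score* with instrument $t:\mathbb R^p\to\mathbb R^p$ is the unbiased function

$$
\psi_\theta=(Y-\mu)\,(1,t(\Delta)). \tag{3}
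$$

The instrument may depend on $\theta$, and is assumed measurable with at most polynomial growth. The standard choice is $t(\Delta)=\Delta$. The choice of Hanfelt and Liang is

$$
t_*(\Delta)=\Delta-(1-\mu)\Sigma\beta .
$$

Write $\mathbb E_x$ for expectation over $\Delta\sim N(x,\Sigma)$. By (1),

$$
h_\theta(x)=\mathbb E_x\{\mu\,(1,t(\Delta))\}/F(\eta). \tag{4}
$$

Let $N$ be a standard normal variable, and define

$$
A(\eta)=\mathbb EF(\eta-v/2+\sqrt v\,N),\qquad k(\eta)=A'(\eta)/A(\eta).
$$

We have $\mathbb E_x\mu=A$ and $\mathbb E_x\{\mu(1-\mu)\}=A'$. Gaussian integration by parts gives $\mathbb E_x(\mu\Delta)=Ax+A'\Sigma\beta$. Therefore

$$
h_\theta(x)=\frac{A(\eta)}{F(\eta)}\,\big(1,\;x+k(\eta)\Sigma\beta\big)\qquad\text{for }t(\Delta)=\Delta, \tag{5}
$$

$$
h_\theta(x)=\frac{A(\eta)}{F(\eta)}\,(1,x)\qquad\text{for }t=t_*. \tag{6}
$$

Since $A\le\min(1,e^\eta)$, we have $0<A/F\le2$. Also $0<k<1$, and $k$ is not constant because $A$ is bounded.

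## 4 Root selection

### 4.1 Estimating functions without false roots

Our main result describes all estimating functions for which uniqueness of the limiting root holds without assumptions on the covariate distribution.

**Theorem 1.** *Let $p\ge2$, let $\Sigma$ be positive definite, and fix $\theta$. For an unbiased $\psi_\theta$, the following are equivalent.*

1. *$U(\theta)\neq0$ for every $\theta_0\ne\theta$ and every distribution in $\mathcal G$.*
2. *$J(\theta)$ is nonsingular for every distribution in $\mathcal G$.*
3. *$h_\theta(x)=w(x)M\tilde x$ for a positive function $w$ and an invertible matrix $M$.*

*Under statement 3, statements 1 and 2 extend to every admissible distribution for which the expectations exist.*

**Corollary 1.** *Under the same assumptions, the conditional score (3) has these properties if and only if $t=a+Bt_*$ almost everywhere, for a vector $a$ and an invertible matrix $B$.*

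The proofs are in Section S2 of the supplementary material.

The corollary excludes every affine instrument when $\beta\ne0$, because $t_*(\Delta)-\Delta$ is then bounded and not constant. It also excludes every bounded instrument. In particular, it excludes the locally efficient choice $t(\Delta)=\mathbb E^*(X\mid\Delta)$ under any fixed working distribution with compact support.

### 4.2 False roots of the standard conditional score

For the standard score we can say exactly where false roots may lie. Here $p$ and $\Sigma$ are arbitrary.

**Theorem 2.** *Take $t(\Delta)=\Delta$, fix $\theta\ne\theta_0$ and put $\delta=\beta_0-\beta$. Then $\theta$ is a false root for some admissible distribution if and only if*

$$
\delta^T\Sigma\beta\ne0\quad\text{and}\quad\delta\text{ is not a multiple of }\beta. \tag{7}
$$

*In particular, there are no false roots when $p=1$. Further, every false root satisfies*

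$$
\beta^T\Sigma C^{-1}\Sigma\beta>4, \tag{8}
$$

*where $C$ is the covariance of $X$ after its distribution is reweighted by*

$$
\omega(x)=\frac{A(\eta)}{F(\eta)}\int_0^1F'\{\eta+u\ell(x)\}\,du.
$$

The proof is in Section S3. If $p\ge2$ and $\beta_0^T\Sigma\beta_0>0$, then (7) holds for almost every $\theta$, including values arbitrarily close to the truth.

### 4.3 The nearest root rule

The *naive estimate* is the maximum likelihood estimate from the logistic regression of $Y$ on $W$. The *nearest root rule* selects a root of $U_n$ closest to it, in some fixed norm. We call a root *simple* if the derivative there is nonsingular.

**Theorem 3.** *Fix a norm on $\mathbb R^3$ and numbers $b_0,c$ with $0<|c|<|b_0|$. Let $Z$ be uniform on $\{0,1,2\}$, and take*

$$
X=(scF(Z),\,Z),\qquad \Sigma=\operatorname{diag}(s,0),\qquad \theta_0=(0,b_0,1).
$$

*For all sufficiently small $s>0$, the standard conditional score has a simple false root $\theta_s$, and $\theta_s\to(0,c,1)$ as $s\to0$. For each such fixed $s$, the estimate chosen by the nearest root rule almost surely stays bounded away from $\theta_0$ as $n\to\infty$.*

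The rule is valid in the two cases where we have excluded false roots.

**Theorem 4.** *Let the distribution of $X$ be admissible. Suppose that either $p=1$ and $t(\Delta)=\Delta$, or $p$ is arbitrary and $t=t_*$. Almost surely, every closed ball with $\theta_0$ in its interior contains exactly one root $\hat\theta_n$ of $U_n$ for all large $n$. This root converges to $\theta_0$, and*

$$
\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}N\big(0,\;J^{-1}\operatorname{Var}(\psi_{\theta_0})J^{-T}\big),\qquad J=J(\theta_0).
$$

*It is eventually the nearest root to any almost surely bounded sequence of preliminary estimates.*

The proofs are in Sections S4 and S5. The case $t=t_*$ is close to the large-sample conclusion of Hanfelt and Liang (1997). It shows that their consistent root can be located without an objective function.

## 5 Alternative estimating functions

### 5.1 Weighted corrected scores

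One of the functions of Huang and Wang (2001) is

$$
(Y-1)(1,W)+Ye^{-\alpha-\beta^TW-v/2}\,(1,W+\Sigma\beta).
$$

By (1), it has $h_\theta(x)=\tilde x/F(\eta)$, so it satisfies statement 3 of Theorem 1. This differs from (6) only in the weight $w$. The theorem shows that the weight and the matrix $M$ are the only freedom available.

### 5.2 Concave objective functions

One might hope to remove multiple roots in every sample by maximising a concave function. This cannot be done with an unbiased score.

**Proposition 1.** *Let $\Sigma$ be positive definite. Suppose that $\psi_\theta(y,w)$ is unbiased for every $\theta$, and is the gradient of a differentiable concave function of $\theta$ for every $(y,w)$. Then, for every distribution in $\mathcal G$, every $\theta$ with $\beta\ne\beta_0$ is a false root.*

*Proof.* Choose $x$ with $\ell(x)=0$. Given $X=x$, both $\psi_\theta$ and $\psi_{\theta_0}$ have mean zero. By concavity, $(\theta_0-\theta)^T(\psi_\theta-\psi_{\theta_0})\ge0$. This quantity therefore vanishes for both values of $y$ and Lebesgue almost every $w$.

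For such $(y,w)$, the concave function is affine between $\theta$ and $\theta_0$. Its tangent plane at $\theta$ then also touches it at $\theta_0$, so the two gradients agree. Hence $U(\theta)=U(\theta_0)=0$. $\square$

## 6 Discussion

The standard conditional score needs no assumption on the covariate distribution to be unbiased. With more than one covariate, it does need such an assumption to identify the parameter. Replacing $\Delta$ by $t_*$ removes this need, and Corollary 1 shows that essentially no other instrument does so.

The failure in Theorem 3 occurs for a biomarker of low reliability. By (8), any false root requires the measurement error to be large relative to the weighted spread of the true covariates, on the scale of the candidate slope. This is consistent with the good practical record of the nearest root rule.

Our uniqueness results are asymptotic. Extra roots may still occur in a finite sample, although under Theorem 4 they eventually leave every bounded set. We have not compared efficiencies, and Theorem 1 does not cover instruments estimated from the data or systems with more equations than parameters.

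## Supplementary material

### S1 Two standard lemmas

**Lemma 1.** *Let $q:\mathbb R^p\to\mathbb R^r$. If there is no $\lambda\neq0$ with $\lambda^Tq(x)\ge0$ for all $x$, then $\mathbb Eq(X)=0$ for some distribution in $\mathcal G$.*

*Proof.* A convex cone other than $\mathbb R^r$ lies in a closed half-space whose boundary contains the origin. Hence the values of $q$ generate $\mathbb R^r$ as a convex cone. Take affinely independent points $x_0,\dots,x_p$ and write

$$
-\sum_iq(x_i)=\sum_jc_jq(y_j)
$$

with finitely many $c_j\geq0$. Give mass $1$ to each $x_i$ and mass $c_j$ to each $y_j$, and normalise. $\square$

**Lemma 2.** *Let $\theta_*$ be a simple root of a continuously differentiable map $V$. Suppose that $V_n\to V$ and $V_n'\to V'$ uniformly near $\theta_*$. Then every sufficiently small closed ball about $\theta_*$ contains exactly one root of $V_n$ for all large $n$. This root is simple and converges to $\theta_*$.*

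*Proof.* On such a ball, the map $\theta\mapsto\theta-V'(\theta_*)^{-1}V_n(\theta)$ eventually has derivative of norm at most $1/2$. It moves $\theta_*$ by an amount tending to zero. The contraction mapping theorem now applies, and the derivative bound makes $V_n'$ nonsingular. $\square$

### S2 Proof of the classification

*Proof of Theorem 1.* Write $h=h_\theta$. Both $F(\eta_0)-F(\eta)$ and $F'(\eta)\ell(x)$ equal $\ell(x)$ times a positive function. Reweighting by a positive function maps $\mathcal G$ onto itself. As $\theta_0$ ranges over values other than $\theta$, the function $\ell$ ranges over all nonzero affine functions. Hence statements 1 and 2 are each equivalent to

$$
\mathbb E\{\ell(X)h(X)\}\ne0\quad\text{for every nonzero affine }\ell\text{ and every distribution in }\mathcal G. \tag{9}
$$

Suppose that statement 3 holds. For any admissible distribution,

$$
(\theta_0-\theta)^TM^{-1}U(\theta)=\mathbb E\big[w\,\ell\,\{F(\eta_0)-F(\eta)\}\big]>0,
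$$

and $M^{-1}J=\mathbb E\{wF'(\eta)\tilde X\tilde X^T\}$ is positive definite. This gives statements 1 and 2 and the final assertion.

Conversely, assume (9). Since $\Sigma$ is positive definite, each component of $h$ is a Gaussian function times an everywhere convergent Laplace transform. So $h$ is real analytic. Let $\mathcal V$ be the linear span of its components. By (9), $\mathcal V\neq\{0\}$.

*Step 1: on each hyperplane, some nonzero member of $\mathcal V$ vanishes.* Let $\ell$ be a nonconstant affine function. Apply Lemma 1 to $q=\ell\,(f_1,\dots,f_r)$, where the $f_i$ form a basis of $\mathcal V$. By (9), there is a nonzero $f\in\mathcal V$ with $\ell f\ge0$ everywhere. By continuity, $f=0$ on $\{\ell=0\}$.

*Step 2: the values of $h$ on any line span at most two dimensions.* Let $r_j$ be the largest dimension of the restriction of $\mathcal V$ to an affine subspace of dimension $j$. Then $r_0=1$ and $r_p\le p+1$.

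For $j<p$, choose a subspace $S$ attaining $r_j$. Step 1 gives $f\in\mathcal V$ which vanishes on $S$ and is nonzero at some point $x$. The restriction of $\mathcal V$ to the affine hull of $S\cup\{x\}$ therefore has dimension at least $r_j+1$. Thus $r_{j+1}>r_j$, and so $r_j=j+1$ for every $j$.

In particular, $r_1=2$, and the components of $h$ are linearly independent. By analyticity, they remain independent on every nonempty open set.

*Step 3: the local form of $h$.* This step is a local version of the classical fundamental theorem of projective geometry, and we give the short argument.

Choose an open ball on which some component $h_0$ has no zero, and after reordering write $h=h_0\,(1,m)$. By Step 2, $m$ maps segments into lines, and the image of a nonempty open set is never contained in a hyperplane.

Choose a point where $m'\ne0$. After translating $x$ and $m$, this point is $0$ and $m(0)=0$. If $m'(0)e\neq0$, the segment through $0$ in direction $e$ is mapped into the line spanned by $m'(0)e$. Such directions are dense, so $m$ maps a neighbourhood of $0$ into the range of $m'(0)$. Hence $m'(0)$ is invertible, and after a linear change of $m$ we may take $m'(0)=I$.

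It follows that $m(x)=\rho(x)x$ near $0$, where $\rho$ is continuous and positive with $\rho(0)=1$.

Take three distinct nearby points $x_1,x_2,x_3$ on a line which misses $0$. Up to scale they satisfy exactly one linear relation $\sum\lambda_ix_i=0$, and it has $\sum\lambda_i=0$. The only linear relation between their images then has coefficients $\lambda_i/\rho(x_i)$. Since the images are collinear, $\sum\lambda_i/\rho(x_i)=0$.

Thus $1/\rho$ is affine along such lines. Because $p\ge2$, continuity extends this to lines through $0$. Hence $1/\rho(x)=1+a^Tx$ near $0$ for some $a$, and

$$
(1,m(x))=\rho(x)\,(1+a^Tx,\;x).
$$

Undoing the changes of coordinates, $h(x)$ is a scalar multiple of $M\tilde x$ on an open set, for an invertible matrix $M$.

*Step 4: the global form of $h$.* Let $w$ be the first component of $M^{-1}h$. The identity $M^{-1}h(x)=w(x)\tilde x$ holds on an open set, and hence everywhere by analyticity.

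Suppose that $w(x_0)=0$. Choose $x_1,\dots,x_p$ so that $x_0,\dots,x_p$ are affinely independent, and choose a nonzero affine $\ell$ vanishing at $x_1,\dots,x_p$. The uniform distribution on these $p+1$ points contradicts (9). So $w$ has no zero. After changing the sign of $M$ if necessary, $w$ is positive. $\square$

*Proof of Corollary 1.* If $t=a+Bt_*$, statement 3 follows from (4) and (6).

Conversely, suppose that $h=wM\tilde x$. The first component of $h$ is $A/F>0$. The first component of $M\tilde x$ is therefore a positive affine function, and hence a constant. It follows that

$$
h=(A/F)\,(1,\;a+Bx)
$$

with $B$ invertible. By (4) and (6), $\mathbb E_x\{\mu(t-a-Bt_*)\}=0$ for all $x$. Completeness of the normal location family gives $t=a+Bt_*$ almost everywhere. $\square$

### S3 Proof of Theorem 2

We first show that

$$
g(\eta)=\eta+vk(\eta)
$$

is strictly increasing. This is clear if $v=0$. If $v>0$, then $g(\eta)$ is the mean of the density proportional to

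$$
F(u-v/2)\exp\{-u^2/(2v)+u\eta/v\}.
$$

Hence $g'(\eta)$ is the variance of this density divided by $v$.

**Necessity of (7).** If $\delta^T\Sigma\beta=0$, then (2) and (5) give

$$
(\theta_0-\theta)^TU(\theta)=\mathbb E(\omega\ell^2)>0.
$$

Suppose instead that $\delta^T\Sigma\beta\neq0$ and $\delta=c\beta$. Then $c\ne0$ and $\ell=c(\eta-\eta_*)$ for some constant $\eta_*$. The inner product of $U(\theta)$ with $c\,(\alpha-g(\eta_*),\beta)$ is

$$
c^2\,\mathbb E\big[\omega\,(\eta-\eta_*)\{g(\eta)-g(\eta_*)\}\big]>0.
$$

In neither case is $\theta$ a root.

**Sufficiency of (7).** Suppose that (7) holds and that $\theta$ is not a root for any distribution in $\mathcal G$. By Lemma 1, there is $(\lambda_0,\lambda)\neq0$ such that $\ell f\ge0$ everywhere, where

$$
f(x)=\lambda_0+\lambda^Tx+(\lambda^T\Sigma\beta)\,k(\eta).
$$

Hence $f$ vanishes on the hyperplane $\{\ell=0\}$.

Since $\delta$ and $\beta$ are linearly independent, this hyperplane contains a line on which $\eta$ takes every real value. On that line, $k(\eta)$ is bounded and not constant, so it is not affine. Therefore $\lambda^T\Sigma\beta=0$.

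Now $f$ is a nonzero affine function vanishing on $\{\ell=0\}$, so $\lambda$ is a nonzero multiple of $\delta$. This gives $\delta^T\Sigma\beta=0$, which contradicts (7).

**The bound (8).** We have $0<\omega\le1/2$, so $C$ is finite and nonsingular. In this paragraph, moments are taken under the reweighted distribution. At a false root,

$$
\mathbb E\ell=0,\qquad C\delta=-\kappa\Sigma\beta,\qquad\text{where }\kappa=\operatorname{Cov}\{k(\eta),\ell\}.
$$

By (7), $\delta\ne0$. Therefore

$$
0<\operatorname{Var}\ell=\delta^TC\delta=\kappa^2\,\beta^T\Sigma C^{-1}\Sigma\beta .
$$

Since $0<k<1$, its variance is less than $1/4$. The Cauchy–Schwarz inequality gives $\kappa^2<\tfrac14\operatorname{Var}\ell$, and (8) follows. $\square$

### S4 Proof of Theorem 3

The function $F$ is strictly concave on $[0,\infty)$. Hence $1$, $Z$ and $F(Z)$ are linearly independent, and the distribution of $X$ is admissible.

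Use coordinates $(a,b,d)$ defined by $\theta=(sa,\,b,\,1+sd)$. Then

$$
v=sb^2,\qquad \eta=Z+s\{a+dZ+bcF(Z)\},\qquad \ell=sL,
$$

where

$$
L=(b_0-b)cF(Z)-a-dZ .
$$

All limits as $s\to0$ below hold uniformly on compact sets of $(a,b,d)$, together with first derivatives. This is because $Z$ takes finitely many values and every derivative of $F$ is bounded.

**The conditional score.** We have

$$
\frac{F(\eta_0)-F(\eta)}s=L\int_0^1F'(\eta+usL)\,du\longrightarrow LF'(Z).
$$

Also $A(\eta)=\mathbb EF(\eta-sb^2/2+\sqrt s\,bN)$, with expectation over $N$. So $A(\eta)/F(\eta)\to1$ and $k(\eta)\to1-F(Z)$.

Divide the three components of $U$ by $s$, $s^2$ and $s$ respectively. By (2) and (5), the result converges to

$$
V(a,b,d)=\mathbb E\big[F'(Z)\,L\,\big(1,\;b+(c-b)F(Z),\;Z\big)\big].
$$

The first and third equations of $V=0$ say that $a+dZ$ is the least squares fit to $(b_0-b)cF(Z)$, with weights $F'(Z)$. Their derivative in $(a,d)$ is nonsingular.

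Let $R$ be the residual of $F(Z)$ from this weighted regression on $(1,Z)$. After eliminating $(a,d)$, the second equation becomes

$$
c\,(b_0-b)(c-b)\,\mathbb E\{F'(Z)R^2\}=0.
$$

The expectation is positive, so $b=c$ is a simple root of this equation. It therefore gives a simple root of $V$. By Lemma 2, for small $s$ the map $U$ has a simple root $\theta_s$, and $\theta_s\to(0,c,1)$.

**The naive estimate.** Let $N$ be independent of $Z$, and put

$$
D_s=F(\eta_0)-\mathbb E\{F(\eta+\sqrt s\,bN)\mid Z\}.
$$

By Gaussian integration by parts, the expected naive score is

$$
\Big(\mathbb ED_s,\;\; sc\,\mathbb E\{F(Z)D_s\}-sb\,\mathbb EF'(\eta+\sqrt s\,bN),\;\;\mathbb E(ZD_s)\Big).
$$

The heat equation gives

$$
\frac{D_s}s=\frac{F(\eta_0)-F(\eta)}s-\frac{b^2}2\int_0^1\mathbb E\{F''(\eta+\sqrt{su}\,bN)\mid Z\}\,du,
$$

which converges to $D=LF'(Z)-b^2F''(Z)/2$. The expected naive score divided by $s$ therefore converges to

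$$
\big(\mathbb ED,\;-b\,\mathbb EF'(Z),\;\mathbb E(ZD)\big).
$$

This map has a simple root with $b=0$. By Lemma 2, the expected naive score has a simple root $\theta_s^N$, and $\theta_s^N\to(0,0,1)$.

**The selected root.** Since $|c|<|b_0|$, every sufficiently small $s$ satisfies

$$
\|\theta_s-\theta_s^N\|<\|\theta_0-\theta_s^N\|. \tag{10}
$$

Fix such an $s$. On compact parameter sets, both estimating functions and their derivatives are bounded by a constant times $1+|W|^2$. The uniform strong law of large numbers and Lemma 2 therefore apply.

Almost surely, $U_n$ has roots converging to $\theta_s$, and the naive score has roots converging to $\theta_s^N$. The latter are the naive estimates, since the naive log likelihood is eventually strictly concave.

The selected root is thus within $\|\theta_s-\theta_s^N\|+o(1)$ of $\theta_s^N$. By (10), it stays bounded away from $\theta_0$. $\square$

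### S5 Proof of Theorem 4

On compact parameter sets, $\psi_\theta$ is bounded by a constant times $1+|W|$, and its derivative by a constant times $1+|W|^2$. Hence $U$ is continuously differentiable. Almost surely, $U_n\to U$ and $U_n'\to U'$ uniformly on every compact set. Dominated convergence in (2) gives $U'(\theta_0)=-J$.

We check that $\theta_0$ is the only root of $U$ and that it is simple.

- For $t=t_*$, equation (6) gives $(\theta_0-\theta)^TU(\theta)=\mathbb E(\omega\ell^2)>0$ whenever $\theta\neq\theta_0$. It also shows that $J$ is positive definite.
- For $p=1$ and $t(\Delta)=\Delta$, uniqueness follows from Theorem 2. At $\theta=\theta_0$, put $m(x)=x+k(\eta)\Sigma\beta$. Either $\beta=0$ and $m(x)=x$, or $\beta\neq0$ and $\alpha+\beta m(x)=g(\eta)$. In both cases $m$ is strictly increasing. By (5), $\det J$ is a positive multiple of the covariance of $m(X)$ and $X$ under the weights $F'A/F$. This covariance is positive.

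Lemma 2 now gives a unique root $\hat\theta_n$ near $\theta_0$, and it converges to $\theta_0$. On the rest of any fixed closed ball, $|U|$ is bounded away from zero, so eventually $U_n$ has no root there.

A Taylor expansion gives

$$
\sqrt n(\hat\theta_n-\theta_0)=\{J^{-1}+o_p(1)\}\sqrt n\,U_n(\theta_0),
$$

and the central limit theorem gives the stated distribution. Finally, all other roots eventually leave every bounded set, which proves the last assertion. $\square$
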